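\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,tikz,hyperref}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Homeop}{\operatorname{Homeo}^+}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{restateProduct}{Theorem~\ref{Thm:product}}
\newtheorem*{restateMain}{Theorem~\ref{Thm:main}}
\newtheorem*{restateKleinian}{Corollary~\ref{Cor:kleinian}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\title{Empty rectangles and groups acting on veering pairs}
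\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baik, Jung and Kim proved that a group of orientation preserving circle homeomorphisms preserving a veering pair of laminations is the fundamental group of an irreducible $3$-orbifold, obtained by Dehn filling a manifold with a veering triangulation. We give a short self-contained proof, which also identifies the universal cover of the orbifold with $\RR^3$. The main step is an explicit homeomorphism from the triangulation to the product of a punctured plane and a line. It is built from transverse measures that need not be invariant. We also recover hyperbolicity for cofinite actions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Many $3$-manifold groups act on the circle and preserve laminations there. Such actions come from taut foliations and certain essential laminations, by work of Thurston and of Calegari--Dunfield \cite{CD}. They also come from the veering triangulations of Agol \cite{Agol}, by work of Frankel--Schleimer--Segerman \cite{FSS}. In the other direction, which invariant laminations force a group of circle homeomorphisms to come from dimension three?

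Baik--Jung--Kim \cite{BJK} showed that a \emph{veering pair} is enough, with no assumption on the group. Their proof collapses the laminations to a bifoliated plane, punctures it, and shows that the universal cover is a loom space. A theorem of Schleimer--Segerman \cite{SS} then supplies a veering triangulation of $\RR^3$. To return to the given group, they classify its elements, its elementary subgroups and its gap stabilizers, fill in the vertex links, and compute the homology of the result.

Parts of this picture have since been approached in other ways. Barthelm\'e--Bonatti--Mann \cite{BBM} construct bifoliated planes from much more general data on the circle. Barthelm\'e--Fenley--Mann \cite{BFM} and Baik--Wu--Zhao \cite{BWZ} build $3$-manifolds with flows from pairs of points on a leaf. In \cite{BFM} this gives a second proof that automorphism groups of loom spaces are $3$-manifold groups, provided that they preserve an orientation of the leaves. Mann--Taylor \cite{MT} allow odd prongs, for torsion free groups satisfying dynamical hypotheses. We know of no second proof of the whole theorem of \cite{BJK}, which includes torsion, arbitrary prongs and the triangulation.

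\subsection{Main Results}
We prove the whole theorem directly from the definition of a veering pair (Definition~\ref{Def:veering}). No result of the papers above is used.

\subsubsection{Empty Rectangles and Veering Triangulations}
Let $\sV$ be a veering pair. Put any finite atomless measure of full support on each of its laminations. The measures collapse the disk to a singular flat plane $W$ together with some cusps. Let $S$ consist of the cone points, the cusps, and possibly further marked points (Definition~\ref{Def:admissible}). A rectangle is \emph{empty} if its interior misses $S$. The subsets of $S$ that lie on an empty rectangle form a simplicial complex, and we write $M(S)$ for this complex with its vertices removed.

Send the barycenter of each simplex to the smallest rectangle containing its vertices, and interpolate the positions of the sides linearly. Each point of $M(S)$ then determines a rectangle, which has a center and a \emph{shape} $\log(\text{height}/\text{width})$.

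\begin{restateProduct}
The center and the shape define a homeomorphism $M(S)\to (W\setminus S)\times\RR$.
\end{restateProduct}

This one map shows that $M(S)$ is a manifold, identifies the vertex links, and shows that filling them gives $W\times\RR\cong\RR^3$. It takes the place of the loom space, the theorem of \cite{SS} and the homology computation. The map depends on the measures, but the complex does not, so the measures need not be invariant.

The complex is that of Agol and Gu\'eritaud, and the closest precedent for our argument is Gu\'eritaud's \cite{Gue}. He inflates squares in the flat metrics of a pseudo-Anosov map, and our coordinates are dual to his Delaunay cellulations. Landry--Minsky--Taylor \cite{LMT} relate the complex to the orbit space of a given flow. Realizing a complex of empty boxes as a space of boxes goes back to Scarf; see \cite{BSS} and, for rectangles, \cite{Fel}. Collapsing measured laminations to a flat surface is Thurston's construction \cite{CB}.

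\subsubsection{Groups Preserving a Veering Pair}
Let $\Aut(\sV)$ be the subgroup of $\Homeop(S^1)$ preserving each lamination of $\sV$. Apart from the identification of the universal cover, the following is the main theorem of \cite{BJK}.

\begin{restateMain}
Let $\sV$ be a veering pair and $G\le\Aut(\sV)$. Then $G$ is the fundamental group of an irreducible $3$-orbifold with universal cover $\RR^3$. The orbifold arises by orbifold Dehn fillings from a $3$-manifold with a transverse taut veering triangulation.
\end{restateMain}

\begin{proof}[Proof Sketch]
As in \cite{BJK}, add the fixed points of involutions to $S$. Then $G$ acts freely on $M(S)$. The action extends over solid cylinders glued to the cylindrical vertex links, and the filled manifold is $W\times\RR$.
\end{proof}

The only dynamical fact needed is that a nontrivial automorphism preserving a leaf or a gap has exactly one fixed point (Lemma~\ref{Lem:fixed}). Besides classical topology of surfaces and $3$-manifolds, we quote only the Smith conjecture, to recognize the quotient of a ball. A further short argument and geometrization give the other conclusion of \cite{BJK}. Here \emph{cofinite} means that there are finitely many orbits of tetrahedra.

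\begin{restateKleinian}
If $G\le\Aut(\sV)$ is cofinite, then $G$ is the fundamental group of a hyperbolic $3$-orbifold of finite volume.
\end{restateKleinian}

\subsection{Organization}
Part~\ref{Part:plane} constructs the flat plane. Part~\ref{Part:triangulation} proves Theorem~\ref{Thm:product} and describes the veering structure and the vertex links. The group enters in Part~\ref{Part:group}, where we prove Theorem~\ref{Thm:main} in Section~\ref{Sec:orbifold} and Corollary~\ref{Cor:kleinian} in Section~\ref{Sec:kleinian}.

\part{Veering Pairs and Their Weavings}\label{Part:plane}

The weaving and its frames were introduced in \cite{BJK}. In this part we give them Euclidean coordinates and establish the few properties that we need.

\section{Veering Pairs}

We work in the Klein model $\DD$ of the hyperbolic plane, so geodesics are open chords. A \emph{lamination} is a nonempty closed set of pairwise disjoint chords, called \emph{leaves}. This is equivalent to a lamination system in the sense of \cite{BJK}.

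A \emph{gap} is the closure in $\DD$ of a component of the complement of the leaves. Its \emph{vertices} are its limit points on $S^1$. A gap is a \emph{polygon} if it has finitely many vertices. It is a \emph{crown} if its vertices consist of a monotone bi-infinite sequence and one more point, the \emph{pivot}, to which the sequence converges in both directions. Vertices other than pivots are \emph{tips}. Two gaps \emph{interleave} if each arc complementary to the vertices of either one contains exactly one vertex of the other.

\begin{defn}[\cite{BJK}]\label{Def:veering}
A pair of laminations $\sV=\{\Lambda_1,\Lambda_2\}$ is a \emph{veering pair} if the following hold.
\begin{itemize}
\item (Quite full) Every gap is a polygon or a crown.
\item (Loose) Distinct gaps of the same lamination have no common vertex.
\item (Strongly transverse) No leaf of $\Lambda_1$ shares an endpoint with a leaf of $\Lambda_2$.
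\item (Interleaving) Every gap interleaves with a gap of the other lamination.
\end{itemize}
\end{defn}

Fix a veering pair. We call $\Lambda_1$ \emph{vertical} and $\Lambda_2$ \emph{horizontal}, and we freely use statements with the two exchanged. Interleaving gaps have alternating tips, so they are two $n$-gons or two crowns with the same pivot. A gap interleaves with only one gap $b$, since any other gap of that lamination lies behind a boundary leaf of $b$.

A \emph{block} is a gap, or a leaf that bounds no gap. By looseness, the blocks of each lamination partition $\DD$ into convex sets. On each side of a leaf, either a gap is adjacent to it or leaves of other blocks accumulate on it. In particular no leaf is isolated.

\begin{lem}\label{Lem:basic}\leavevmode
\begin{enumerate}
\item Every segment that is not contained in a vertical leaf meets the interior of a vertical gap.
\item Leaves in different vertical blocks have no common endpoint.
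\item A horizontal leaf that meets a vertical gap cuts off one tip from the other vertices. A vertical block and a horizontal block that meet contain leaves that cross.
\item Crossing is an open and closed condition on $\Lambda_1\times\Lambda_2$. If $\ell,\ell'$ are leaves in different vertical blocks, the set $C(\ell,\ell')$ of horizontal leaves crossing both is compact and open.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Endpoints of horizontal leaves are dense in $S^1$, since an arc without them would consist of vertices of one gap. If vertical leaves covered the segment, they would vary continuously and injectively along it. Their endpoints would then fill an arc, against strong transversality.

(2) Join two vertical leaves ending at $p$ by a segment. Every vertical gap that meets the segment has $p$ as a vertex, so there is at most one such gap. By (1) it meets every subsegment. Hence it contains the whole segment, and so both leaves.

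(3) Let the gap $a$ interleave with $b$. The endpoints of a horizontal leaf lie in one closed complementary arc of $b$. This arc contains just one vertex of $a$, a tip, which gives the first claim. If two blocks meet, then by connectedness a leaf in one of them meets the other, and the second claim follows.

(4) By strong transversality, a limit of crossing pairs has four distinct endpoints and so crosses. By (2), two disjoint closed arcs lie between $\ell$ and $\ell'$. A horizontal leaf belongs to $C(\ell,\ell')$ when it has one endpoint in each arc, and it makes no difference whether the arcs are taken open or closed.
\end{proof}

\section{A Flat Metric on the Weaving}

Let $\Wb$ be the set of pairs $(a,b)$ of a vertical block and a horizontal block that meet. Let $\pi\colon\DD\to\Wb$ be the map with fibers $a\cap b$. An interleaving pair of gaps is an \emph{asterisk}, and an asterisk of crowns is a \emph{cusp}. The \emph{weaving} $W$ is $\Wb$ without its cusps.

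Each $\Lambda_i$ is a perfect Polish space, so it carries a finite atomless Borel measure $\mu_i$ of full support. For $x,y\in\DD$ put
\[
d_i(x,y)=\mu_i\{\text{leaves of $\Lambda_i$ that meet the segment }[x,y]\}.
\]
This is a continuous pseudometric on $\DD$. It vanishes exactly when $x$ and $y$ lie in one block of $\Lambda_i$, because otherwise the leaves separating them form a nonempty open set. We give $\Wb$ the metric $\max(d_1,d_2)$.

\subsection{Frames and Rectangles}
Let $\ell,\ell'$ be vertical leaves in different blocks, and let $m,m'\in C(\ell,\ell')$ lie in different blocks. These four leaves bound a compact convex quadrilateral $F$, a \emph{frame}. Its image $R=\pi(F)$ is a \emph{rectangle}.

Every vertical leaf that meets $F$ runs from $m$ to $m'$, and every horizontal one runs from $\ell$ to $\ell'$. Therefore $x\mapsto(d_1(\ell,x),d_2(m,x))$ identifies $R$ with a Euclidean rectangle $[0,w]\times[0,h]$, in which $d_1$ and $d_2$ are the coordinate distances. Sides, corners and the interior of $R$ refer to these coordinates. Any product of two nondegenerate closed subintervals is again a rectangle. We orient $R$ using $\DD$, so oriented coordinates are unique up to $z\mapsto\pm z+c$. The points of a side share a block, so a side contains at most one asterisk.

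\begin{lem}\label{Lem:rect}
Let $R=\pi(F)$ be a rectangle.
\begin{enumerate}
\item The interior of $R$ is open in $\Wb$, has its preimage in $F$, and contains no asterisk.
\item A side of $R$ with no asterisk in its interior can be pushed slightly outward to give a larger rectangle.
\item There are finitely many rectangles such that every rectangle containing $R$ lies in one of them.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A segment from $x\in F$ to $y\notin F$ meets $\partial F$. So $\pi(y)$ is at least as far from $\pi(x)$ as $\partial R$ is, which gives the first two claims. If an asterisk $(a,b)$ were interior, then $a\cap b\subset F$. Every boundary leaf of $a$ would meet $F$ and so cross $m$. But a chord crosses at most two of them.

(2) If a gap is adjacent to one of the four leaves on the side of $F$, replace that leaf by the other boundary leaf of the gap that meets $F$. This does not change $R$.

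Let the given side lie on $\ell$. If leaves accumulate on $\ell$ from outside $F$, replace $\ell$ by one of them. Otherwise $\ell$ bounds a gap $a$ outside $F$, and each of $m,m'$ cuts off an endpoint of $\ell$ from the other vertices of $a$. Suppose that they cut off different endpoints. Then the gap $b$ interleaving with $a$ lies between $m$ and $m'$, and contains neither by our choice of $F$. So $(a,b)$ is interior to the side, contrary to hypothesis. Thus $m$ and $m'$ cut off the same tip, and both cross the second boundary leaf of $a$ at that tip. Replace $\ell$ by a leaf just beyond this one.

(3) Choose a frame $F_0$, with leaves $\ell_0,\ell_0',m_0,m_0'$, whose rectangle is interior to $R$. By (1), any frame of a rectangle containing $R$ contains $F_0$. By Lemma~\ref{Lem:basic}(4), the frames containing $F_0$ form a closed subset of the compact space $C(m_0,m_0')^2\times C(\ell_0,\ell_0')^2$. Given one of them, move slightly outward each of its leaves that is accumulated from outside. The new frame contains all frames near the given one. Now use compactness.
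\end{proof}

\subsection{The Weaving Is a Plane}\label{Sec:local}
By Lemma~\ref{Lem:basic}(3), every $x\in\Wb$ is the image of a point where two leaves cross. No leaf is isolated, so $x$ is a corner of a rectangle. If $x$ is not an asterisk, shrink the rectangle until it contains no asterisk, and push out the two sides through $x$. Then $x$ is interior to a rectangle. So the complement of the asterisks is a flat surface.

Isometric charts with a connected domain are determined by their germs. Hence, if two rectangles contain a common rectangle, its coordinates extend to both, and points with equal coordinates are equal. We use this without comment.

Now let $s=(a,b)$ be an asterisk. For each boundary leaf $\ell$ of $a$, let $H_\ell$ be the closed half-plane behind $\ell$. The sets $\pi(H_\ell)$ cover $\Wb$, and each rectangle through $s$ is covered by at most two of them. Take a leaf just behind $\ell$, and leaves just behind the two boundary leaves of $b$ that cross $\ell$. Together with $\ell$ they bound a frame $F_\ell\subset H_\ell$. The rectangle $\pi(F_\ell)$ has $s$ in the interior of a side. As in Lemma~\ref{Lem:rect}(1), every point of $H_\ell$ whose image is near $s$ lies in $F_\ell$.

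By Lemma~\ref{Lem:basic}(3), two sets $\pi(H_\ell)$ and $\pi(H_{\ell'})$ meet only in $s$ unless $\ell$ and $\ell'$ share a tip. In that case they meet in the common image of the ends of $\ell$ and $\ell'$ running from $b$ to the tip. Thus Euclidean half-disks are glued around $s$, cyclically for polygons and in a bi-infinite chain for crowns. An asterisk of $n$-gons is therefore a cone point of angle $n\pi$. For any $s\in\Wb$, let $\Theta_s$ be the space of directions of segments leaving $s$ within rectangles. It is a circle if $s\in W$, and a line if $s$ is a cusp.

\begin{prop}\label{Prop:plane}
The weaving $W$ is homeomorphic to $\RR^2$.
\end{prop}

\begin{proof}
We have seen that $W$ is a surface and is open in $\Wb$. Put $U=\pi^{-1}(W)$. Each fiber in $U$ is the convex hull of its crossing points, so the preimage of a small ball in $W$ lies in the convex hull of finitely many frames. Hence $\pi\colon U\to W$ is proper, and in particular a quotient map.

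There are countably many cusps, so the components of $\DD\setminus U$ are the fibers over the cusps. Each is convex and accumulates on $S^1$ exactly at its pivot, so it does not separate $\DD$. A closed set separating two points of the plane has a component that separates them \cite[Chapter~V]{New}. Thus $U$ is connected. Its complement in the sphere is connected, so $U$ is simply connected.

Lift $\pi|_U$ to the universal cover of $W$. The lift is constant on the connected fibers of $\pi$, so it descends to a section of the cover. Hence $W$ is simply connected. It is noncompact because $U$ is noncompact and $\pi|_U$ is proper.
\end{proof}

\part{From Weavings to Veering Triangulations}\label{Part:triangulation}

Everything in this part comes from one operation: inflating a rectangle until it meets a new marked point.

\section{The Complex of Empty Rectangles}

\subsection{Sites and Inflation}

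\begin{defn}\label{Def:admissible}
A set $S\subset\Wb$ is \emph{admissible} if it contains every asterisk, no two of its points share a block, and it meets each rectangle in a finite set. Its points are \emph{sites}. A rectangle is \emph{empty} if its interior contains no site.
\end{defn}

The set $S_0$ of asterisks is admissible. Fix any admissible set $S$. Each closed side of a rectangle contains at most one site.

\begin{lem}[Inflation]\label{Lem:inflate}
Let $R$ be an empty rectangle. Pin at most three of its sides, so that every pinned side contains a site and every site of $R$ lies on a pinned side. Move the other sides outward at constant positive speeds. Then there is exactly one time at which the result is an empty rectangle containing more sites than $R$.
\end{lem}

\begin{proof}
Write $R^t$ for the rectangle at time $t\ge0$, when it exists. Consider the interval of times at which $R^t$ exists and has the same sites as $R$. At such a time, a moving side can contain a site only at a corner shared with a pinned side. By Lemma~\ref{Lem:rect}(2) we can push the moving sides out one after another, and short pushes meet no new site. So the interval has the form $[0,t_0)$.

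By Lemma~\ref{Lem:rect}(3), the nested rectangles $R^t$ with $t<t_0$ lie in one rectangle. Hence $t_0<\infty$ and $R^{t_0}$ exists. It is empty and contains a new site. This site is on no pinned side, since each of those already has a site. So it is interior to any later $R^t$.
\end{proof}

Let $\cT(S)$ be the simplicial complex whose simplices are the nonempty subsets of $S$ contained in an empty rectangle. It has dimension at most three. Put $M(S)=|\cT(S)|\setminus S$.

For a simplex $\sigma$, let $R_\sigma$ be the smallest product of intervals containing $\sigma$ in such a rectangle. Its points are those whose blocks lie weakly between the blocks of points of $\sigma$, so it does not depend on the ambient rectangle. It is a point if $\sigma$ is a vertex, and an empty rectangle otherwise. Lemma~\ref{Lem:rect}(3) and admissibility give:
\begin{equation}\label{Eqn:finite}
\text{each rectangle lies in $R_\sigma$ for only finitely many simplices $\sigma$.}
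\end{equation}

\subsection{The Product Structure}
Let $\hat\sigma$ denote the barycenter of $\sigma$. A point of $|\cT(S)|$ is uniquely a convex combination $p=\sum_{j=0}^k\lambda_j\hat\sigma_j$ with $\sigma_0\subsetneq\dots\subsetneq\sigma_k$ and all $\lambda_j>0$. Define
\[
\Phi(p)=\sum_{j=0}^k\lambda_jR_{\sigma_j},
\]
a Minkowski sum in the coordinates of $R_{\sigma_k}$. In other words, we average the positions of the four sides. For $p\in M(S)$ this is an empty rectangle, and we put
\[
\Psi(p)=\bigl(\text{center of }\Phi(p),\ \text{shape of }\Phi(p)\bigr),
\]
where the shape is $\log(\text{height}/\text{width})$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[dashed] (-1.2,0) rectangle (2,2);
\filldraw[fill=gray!20] (0,0) rectangle (2,1);
\draw[thick] (-0.6,0) rectangle (2,1.5);
\fill (0,0) circle (1.7pt);
\fill (2,1) circle (1.7pt);
\fill (0.7,2) circle (1.7pt);
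\node at (1,0.5) {$R_\sigma$};
\node at (-0.3,1.25) {$R$};
\node at (-0.9,1.75) {$R'$};
\begin{scope}[xshift=3.6cm]
\draw (0,0) rectangle (3,2);
\draw[thick,red] (1.1,0)--(3,0.8) (1.8,2)--(0,1.2);
\draw[thick,blue] (3,0.8)--(1.8,2) (0,1.2)--(1.1,0);
\draw[dashed] (0,1.2)--(3,0.8);
\draw[thick] (1.1,0)--(1.8,2);
\fill (1.1,0) circle (1.7pt);
\fill (3,0.8) circle (1.7pt);
\fill (1.8,2) circle (1.7pt);
\fill (0,1.2) circle (1.7pt);
\end{scope}
\end{tikzpicture}
\caption{Left: inflating $R$ away from $R_\sigma$ inverts $\Phi$. Right: a tetrahedron drawn in its rectangle.}
\label{Fig:rect}
\end{figure}

\begin{thm}\label{Thm:product}
The map $\Phi$ is a bijection from $M(S)$ to the set of empty rectangles that meet $S$. The map $\Psi\colon M(S)\to(W\setminus S)\times\RR$ is a homeomorphism.
\end{thm}

\begin{proof}
First observe that $\Phi(p)\cap S=\sigma_0$. Indeed, $\Phi(p)$ contains $R_{\sigma_0}$. Any other site of $R_{\sigma_k}$ lies on a side that misses $\sigma_0$. That side misses $R_{\sigma_0}$, and so it misses $\Phi(p)$ because $\lambda_0>0$.

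Let $R$ be an empty rectangle with $\sigma=R\cap S\neq\emptyset$. We show by downward induction on $|\sigma|$ that $R$ has exactly one preimage. By the observation, a preimage is either $\hat\sigma$ or of the form $(1-\lambda)\hat\sigma+\lambda q$, where $0<\lambda<1$ and $\Phi(q)\cap S\supsetneq\sigma$. By induction, preimages of the second kind correspond bijectively to solutions $(\lambda,R')$ of
\[
R=(1-\lambda)R_\sigma+\lambda R',\qquad 0<\lambda<1,\qquad R'\text{ empty},\qquad R'\cap S\supsetneq\sigma.
\]
If $R=R_\sigma$, there is no solution, and $\hat\sigma$ is the only preimage. Otherwise pin the sides of $R$ that meet $\sigma$, and give each other side a speed equal to its distance from $R_\sigma$; see Figure~\ref{Fig:rect}. The equation says that $R'$ is the rectangle at time $1/\lambda-1$. By Lemma~\ref{Lem:inflate} there is exactly one solution. So $\Phi$ is a bijection.

Given $(x,t)\in(W\setminus S)\times\RR$, take a small rectangle of center $x$ and shape $t$, and dilate it about $x$. Lemma~\ref{Lem:inflate}, with no side pinned, shows that exactly one empty rectangle meeting $S$ has this center and shape. So $\Psi$ is a bijection.

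The sides of $\Phi(p)$ depend affinely on $p$ in each simplex of the barycentric subdivision, so $\Psi$ is continuous. For all $(x,t)$ near a given point, the corresponding rectangles contain one small rectangle $Q$. The set $\{p:\Phi(p)\supset Q\}\subset M(S)$ is compact by \eqref{Eqn:finite}, so $\Psi$ embeds it. Hence $\Psi^{-1}$ is continuous.
\end{proof}

In particular $M(S)$ is a connected $3$-manifold, and $\cT(S)$ is an ideal triangulation of it.

\section{The Veering Structure and the Vertex Links}

\subsection{The Veering Structure}
The model veering tetrahedron is a flattened tetrahedron over a rhombus, with the vertical diagonal on top and the horizontal diagonal underneath. Its faces are co-oriented upward. The diagonals have dihedral angle $\pi$. The other edges have angle $0$, and are red or blue according as their slope is positive or negative. An ideal triangulation of an oriented $3$-manifold is \emph{transverse taut veering} if its faces are co-oriented and its edges are colored so that every tetrahedron is an oriented copy of the model and the angles around every edge sum to $2\pi$.

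\begin{prop}\label{Prop:veering}
The triangulation $\cT(S)$ of $M(S)$ is transverse taut veering.
\end{prop}

\begin{proof}
The two sites of an edge $e$ are opposite corners of $R_e$. Color $e$ by the sign of the slope between them. A tetrahedron $\tau$ has one site in the interior of each side of $R_\tau$. Drawing $\tau$ in $R_\tau$ as in Figure~\ref{Fig:rect} identifies it with the model and respects the colors.

A face $f$ has exactly one site at a corner of $R_f$. If $f\subset\tau$, then $R_\tau$ is obtained from $R_f$ by moving one of the two sides through that corner. By Lemma~\ref{Lem:inflate}, each choice gives exactly one tetrahedron. Moving the vertical side makes $f$ an upper face, and moving the horizontal side makes it a lower face. So the co-orientations match. The orientations then match too, since both rectangles induce the same orientation on $R_f$.

Similarly, moving first one and then the other vertical side of $R_e$ gives the unique tetrahedron with $e$ on top. Moving the horizontal sides gives the unique one with $e$ underneath. So the angle sum at $e$ is $2\pi$.
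\end{proof}

\subsection{Filling the Links}
For a site $s$, let $L_s$ be its link in the barycentric subdivision. It is a surface because $M(S)$ is a $3$-manifold. The sets
\[
N_s=\{(1-\lambda)s+\lambda q: q\in L_s,\ 0<\lambda\le\tfrac12\}
\]
are closed, pairwise disjoint and locally finite in $M(S)$, and $\partial N_s\cong L_s$.

\begin{prop}\label{Prop:fill}
The link $L_s$ is a cylinder if $s\in W$, and a plane if $s$ is a cusp. If each $N_s$ with $s\in S\cap W$ is replaced by $D^2\times\RR$, glued by any homeomorphism of the boundary, the result is homeomorphic to $\RR^3$.
\end{prop}

\begin{proof}
The rectangle $\Phi((1-\lambda)s+\lambda q)$ is $\Phi(q)$ scaled by $\lambda$ about $s$. Send $q\in L_s$ to $(\theta,t)\in\Theta_s\times\RR$, where $\theta$ is the direction from $s$ to the center of $\Phi(q)$ and $t$ is its shape. Apply the local description in Section~\ref{Sec:local} to both laminations. It shows that each $(\theta,t)$ is realized by a small rectangle with $s$ on its boundary, uniquely up to dilation about $s$. By Lemma~\ref{Lem:inflate}, exactly one dilate is empty and has a further site. So $L_s\to\Theta_s\times\RR$ is a continuous bijection of surfaces, hence a homeomorphism.

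Let $s\in W$. In polar coordinates about $s$, it follows that $\Psi(N_s)=\{(r,\theta,t):0<r\le f(\theta,t)\}$ for a continuous function $f>0$. Adding the axis $\{s\}\times\RR$ makes this a solid cylinder and a neighborhood of the axis. So one choice of gluings gives $W\times\RR$, which is $\RR^3$ by Proposition~\ref{Prop:plane}. The choice does not matter, because every homeomorphism of $S^1\times\RR$ extends over $D^2\times\RR$: add the two ends to obtain a sphere bounding a ball, and cone.
\end{proof}

\part{Groups Preserving a Veering Pair}\label{Part:group}

An element of $\Aut(\sV)$ permutes leaves and blocks, so it acts on the set $\Wb$. It takes rectangles to rectangles. In oriented coordinates it is a product of two homeomorphisms of intervals, both increasing or both decreasing. If it preserves an admissible set $S$, it therefore acts simplicially on $\cT(S)$ and preserves the orientation and the veering structure.

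Recall that a nontrivial element of finite order in $\Homeop(S^1)$ has no fixed point, and that finite subgroups of $\Homeop(S^1)$ are cyclic.

\section{Fixed Points and Involutions}

\subsection{Fixed Points}

\begin{lem}\label{Lem:stab}
Every rectangle lies in $R_\tau$ for some tetrahedron $\tau$ of $\cT(S_0)$, and has finite stabilizer in $\Aut(\sV)$.
\end{lem}

\begin{proof}
With respect to $S_0$, every rectangle is empty. After inflating it if necessary, it has the form $\Phi(p)$. So it lies in some $R_\tau$, and by \eqref{Eqn:finite} in only finitely many. Its stabilizer permutes the vertices of these tetrahedra. It remains to show that an automorphism $g$ fixing each vertex of a tetrahedron is trivial.

Since $M(S_0)$ is a connected manifold, $g$ fixes every asterisk, and so preserves every gap. By Lemma~\ref{Lem:basic}(1), there is another gap behind each boundary leaf of a gap. So $g$ fixes all tips. By the same lemma the tips are dense in $S^1$, and $g=1$.
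\end{proof}

\begin{lem}\label{Lem:fixed}
Suppose that a nontrivial $g\in\Aut(\sV)$ preserves a block. Then $g$ preserves exactly one block of each lamination, and has exactly one fixed point in $\Wb$.
\end{lem}

\begin{proof}
We first claim that if $g$ fixes both endpoints of a leaf $\ell$, then it preserves a leaf crossing $\ell$. Choose a leaf $m$ crossing $\ell$. Choose $\ell'$ near $\ell$, in another block, crossing both $m$ and $g^{-1}m$. Then $\ell'$ and $g\ell'$ cross $m$ on the same side of $\ell$. After replacing $g$ by $g^{-1}$ if necessary, $\ell'$ lies weakly between $\ell$ and $g\ell'$, and hence between $\ell$ and $g^n\ell'$ for all $n\ge0$. As $g^nm$ crosses $\ell$ and $g^n\ell'$, it crosses $\ell'$. The sequence $g^nm$ is thus monotone in the compact set $C(\ell,\ell')$, and its limit is invariant. This proves the claim.

Let $g$ preserve a block $a$. If $a$ is a gap, then $g$ fixes its asterisk. If $a$ is a leaf whose endpoints are exchanged, then $g$ reverses the interval $\pi(a)$ and fixes a point of it. If the endpoints are fixed, the claim gives a fixed point.

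It remains to exclude a second invariant block $a'$ of the same lamination. Let $\ell\subset a$ and $\ell'\subset a'$ be the leaves that face each other. Then $g$ preserves both leaves and their sides, so it fixes their endpoints. By the claim, $g$ preserves a leaf $m$ crossing $\ell$. The leaves that lie weakly between $\ell$ and $\ell'$ and cross $m$ form a compact ordered set. It contains leaves outside $a$, because leaves accumulate on $\ell$ from the side of $\ell'$. So its last element $\ell''$ is invariant and is not in $a$.

The set $C(\ell,\ell'')$ is nonempty, compact and open. Its first and last leaves are therefore invariant and lie in different blocks. Together with $\ell$ and $\ell''$ they determine an invariant rectangle. By Lemma~\ref{Lem:stab}, $g$ has finite order. Since $g$ fixes a point of $S^1$, it is trivial, a contradiction.
\end{proof}

In particular, if $g\ne1$ fixes a point that is not an asterisk, both blocks of that point are leaves. Otherwise $g$ would fix an asterisk as well.

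\subsection{Involutions}
For $G\le\Aut(\sV)$, let $S_G$ consist of the asterisks and the fixed points of involutions in $G$. The added points are the canonical marking of \cite{BJK}. We also take from there the idea of examining the product of two involutions.

\begin{lem}\label{Lem:marking}
The set $S_G$ is admissible.
\end{lem}

\begin{proof}
Let $g,h$ be involutions with different fixed points. Then
\begin{equation}\label{Eqn:product}
gh\text{ preserves no block.}
\end{equation}
Otherwise $gh$ would have a unique fixed point. Both $g$ and $h$ would fix it, since each conjugates $gh$ to its inverse. By \eqref{Eqn:product} and the remark above, no two points of $S_G$ share a block.

Suppose that a rectangle $R$ contains distinct points $x_1,x_2,\dots$ of $S_G\setminus S_0$, fixed by involutions $g_1,g_2,\dots$. By Lemma~\ref{Lem:stab} we may assume that $R=R_\tau$ for a tetrahedron $\tau$ of $\cT(S_0)$. The $x_n$ are interior to $R$, since each side contains an asterisk.

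The element $g_n$ reverses both leaves through $x_n$. An order reversing involution of a line that fixes a point of a compact interval sends some endpoint of the interval into the interval. Hence $g_n$ sends some corner $c$ of $R$ into $R$. Pass to a subsequence on which $c$ is constant. Then $g_nR$ contains the subrectangle of $R$ spanned by $x_n$ and $c$. So the coordinates of $R$, with origin at $c$, extend to $g_nR$. They identify it with a product $I_n\times J_n$ of intervals containing $0$.

If $I_k\subset I_n$ with $k\ne n$, then $g_kg_n$ maps the interval of vertical blocks of $g_nR$ into itself. It then preserves a block, against \eqref{Eqn:product}. So no two of the $I_n$ are nested, and likewise for the $J_n$. In particular only finitely many of these intervals end at $0$, and we may assume that $c$ is interior to $g_1R$. For $n>1$ we have $I_n\not\subset I_1$ and $J_n\not\subset J_1$. So $g_nR$ contains one of the four quadrants of $g_1R$ at $c$. The rectangles $g_nR=R_{g_n\tau}$ are distinct, so this contradicts \eqref{Eqn:finite} for $S_0$.
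\end{proof}

\section{The Orbifold}\label{Sec:orbifold}

\begin{lem}\label{Lem:free}
Let $G\le\Aut(\sV)$ preserve an admissible set $S\supset S_G$. Then $G$ acts freely and properly discontinuously on $M(S)$. For $s\in S\cap W$, the stabilizer $G_s$ is virtually cyclic, and its action on $L_s$ is conjugate to an action by translations of $S^1\times\RR$.
\end{lem}

\begin{proof}
For the first claim it suffices to show that edges, faces and tetrahedra have trivial stabilizers. An element preserving an edge or a face preserves the tetrahedron directly above it. So suppose that $g\neq1$ preserves a tetrahedron $\tau$. By Lemma~\ref{Lem:fixed}, only the identity preserves each vertical side of $R_\tau$. Hence $g$ reverses both coordinates of $R_\tau$, and $g^2=1$. Then $g$ fixes an interior point of $R_\tau$. This point is a site, although $R_\tau$ is empty.

Now $L_s/G_s$ is an orientable surface regularly covered by a cylinder. Its fundamental group has an infinite cyclic normal subgroup, so it is an open annulus or a torus. Lifting a complete flat metric proves the remaining claims.
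\end{proof}

As in \cite{BJK}, an \emph{orbifold Dehn filling} replaces a neighborhood of an ideal vertex by a solid torus or a solid cylinder whose core may be singular. An orientable $3$-orbifold covered by a manifold is \emph{irreducible} if every orientable spherical $2$-suborbifold bounds the quotient of a ball by a finite group of rotations.

\begin{thm}\label{Thm:main}
Let $\sV$ be a veering pair and $G\le\Aut(\sV)$. Then $G$ is the fundamental group of an irreducible $3$-orbifold with universal cover $\RR^3$. The orbifold arises by orbifold Dehn fillings from a $3$-manifold with a transverse taut veering triangulation.
\end{thm}

\begin{proof}
Take $S=S_G$. By Proposition~\ref{Prop:veering} and Lemmas~\ref{Lem:marking} and~\ref{Lem:free}, $M(S)/G$ is an oriented $3$-manifold with a transverse taut veering triangulation.

For one site $s$ in each orbit in $S\cap W$, identify $\partial N_s$ with $S^1\times\RR$ so that $G_s$ acts by translations. These extend to screw motions of $D^2\times\RR$. Replace $N_s$ by this solid cylinder, and do the same equivariantly along the orbit. Call the result $X$. By Proposition~\ref{Prop:fill}, $X\cong\RR^3$. The group $G$ acts faithfully and properly discontinuously on $X$, and its nontrivial point stabilizers are rotation groups about the axes of the cylinders. So $X/G$ is an orbifold with fundamental group $G$. It is the Dehn filling of $M(S)/G$ by the quotients $(D^2\times\RR)/G_s$.

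The gluings can be chosen smooth, and then $X$ is diffeomorphic to $\RR^3$. A spherical $2$-suborbifold of $X/G$ lifts to disjoint spheres in $X$. By Alexander's theorem, each bounds a ball. Let $B$ be one of these balls. Its translates are equal, disjoint or strictly nested, and proper discontinuity excludes nesting. So the suborbifold bounds $B/G_B$, where the stabilizer $G_B$ is finite and hence cyclic. By the solution of the Smith conjecture \cite{MB}, a smooth orientation preserving action of a finite cyclic group on the $3$-ball is conjugate to an action by rotations. Thus $X/G$ is irreducible.
\end{proof}

\section{Cofinite Actions and Kleinian Groups}\label{Sec:kleinian}

\subsection{Free Abelian Subgroups}

\begin{lem}\label{Lem:northsouth}
If $g\in\Aut(\sV)$ preserves no block, then its only fixed points on $S^1$ are a repelling point $p^-$ and an attracting point $p^+$. Each lamination has a leaf separating them.
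\end{lem}

\begin{proof}
Work with either lamination. A leaf $\ell$ shares no endpoint with $g\ell$, by Lemma~\ref{Lem:basic}(2). Let $I(\ell)$ be the open arc cut off by $\ell$ on the side away from $g\ell$. Then $gI(\ell)$ either contains the closure of $I(\ell)$ or is disjoint from it.

Suppose that the second case always holds. The arcs $I(\ell)$ are then exactly the arcs cut off by leaves that are disjoint from their images. This family is closed under increasing unions, so it has a maximal element $I(\ell)$. Let $a$ be the block of $\ell$, and let $\ell_1\subset a$ be the leaf facing $ga$. Take $\ell'$ close to $\ell_1$ and separating $a$ from $ga$. Then $g\ell'$ is close to $g\ell_1\subset ga$, so $I(\ell')$ is on the side of $a$. Hence $I(\ell')\supsetneq I(\ell)$, a contradiction.

So some $I=I(\ell)$ satisfies $\overline I\subset gI$. The arcs $g^{-n}I$ shrink to a point $p^-$, since otherwise their leaves would converge to an invariant leaf. Likewise the complements of the arcs $g^nI$ shrink to a point $p^+$.
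\end{proof}

\begin{prop}\label{Prop:atoroidal}
Every subgroup $A\cong\ZZ^2$ of $\Aut(\sV)$ fixes a cusp.
\end{prop}

\begin{proof}
Suppose that a nontrivial element of $A$ preserves a block. Then $A$ fixes its unique fixed point $x$, and $S_0\cup\{x\}$ is admissible. Since $A$ is torsion free and not virtually cyclic, Lemma~\ref{Lem:free} shows that $x$ is a cusp.

Otherwise $A$ acts freely on the leaves. Apply Lemma~\ref{Lem:northsouth} to a nontrivial $g\in A$. The points $p^\pm$ are fixed by $A$. Let $\cA_i$ be the set of leaves of $\Lambda_i$ separating them, ordered from $p^-$ to $p^+$. Closed intervals in $\cA_i$ are compact, and the translates of any leaf of $\cA_i$ by powers of $g$ shrink to $p^\pm$.

Consider the condition that $m\in\cA_2$ separates $\ell\in\cA_1$ from $p^+$. By strong transversality it is open and closed in $(\ell,m)$. For $\ell$ in a compact interval, it holds for all sufficiently late $m$ and fails for all sufficiently early $m$. So there is a first such leaf $m=\psi(\ell)$, and by compactness $\psi$ is locally constant. The map $\psi$ is monotone and $A$-equivariant, and takes finitely many values on each compact interval. Its image is therefore ordered like $\ZZ$. The group $A$ acts freely on this image and preserves the order, so $A$ is cyclic, a contradiction.
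\end{proof}

\subsection{Cofinite Actions}
Following \cite{BJK}, call $G$ \emph{cofinite} if it has finitely many orbits of tetrahedra in $\cT(S_G)$. Equivalently, there are finitely many orbits of sites and every surface $L_s/G_s$ is closed. A closed quotient is a torus, since the taut angles give it Euler characteristic zero. By Proposition~\ref{Prop:fill}, the condition on the links says that $G_s$ is infinite for $s\in W$ and contains $\ZZ^2$ for a cusp $s$. This recovers the second description of cofiniteness in \cite{BJK}.

We use three standard theorems.
\begin{itemize}
\item A compact $3$-orbifold covered by a manifold has a finite regular cover that is a manifold \cite[Corollary~1.3]{BLP}.
\item (Hyperbolization) Let $N$ be a compact orientable irreducible $3$-manifold with empty or toroidal boundary. Suppose that $\pi_1N$ is not virtually abelian and that every $\ZZ^2$ subgroup is peripheral. Then the interior of $N$ is hyperbolic of finite volume \cite[Section~1.7]{AFW}.
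\item (Mostow--Prasad rigidity) Every automorphism of a lattice in $\operatorname{Isom}(\HH^3)$ is conjugation by a unique isometry.
\end{itemize}

\begin{cor}\label{Cor:kleinian}
If $G\le\Aut(\sV)$ is cofinite, then $G$ is the fundamental group of a hyperbolic $3$-orbifold of finite volume.
\end{cor}

\begin{proof}
Every site has infinite stabilizer. So in any subgroup of finite index, each site is the unique fixed point of some element. An element of $G$ centralizing such a subgroup therefore fixes every site, and is trivial by Lemma~\ref{Lem:free}. In particular the infinite group $G$ is not virtually abelian.

The orbifold $X/G$ of Theorem~\ref{Thm:main} is the interior of a compact orbifold with one boundary torus for each orbit of cusps. Let $N$ be a finite regular manifold cover, with fundamental group $G_0\le G$. It is irreducible because $X\cong\RR^3$. Its $\ZZ^2$ subgroups are peripheral by Proposition~\ref{Prop:atoroidal}. So $G_0$ is a lattice in $\operatorname{Isom}(\HH^3)$.

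By rigidity, the conjugation action of $G$ on $G_0$ extends this embedding to a homomorphism $G\to\operatorname{Isom}(\HH^3)$. Its kernel centralizes $G_0$ and so is trivial. Its image contains $G_0$ with finite index and so is a lattice.
\end{proof}

\section{Next Step}

Proposition~\ref{Prop:atoroidal} needs no finiteness assumption, but our use of geometrization does. The following question from \cite{BJK} is therefore not settled by our argument.

\begin{ques}
Is every subgroup of $\Aut(\sV)$, cofinite or not, isomorphic to a Kleinian group?
\end{ques}

\end{document}
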